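\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\sect}{\S\,}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Pres}[2]{\big\langle#1\;\big\vert\;#2\big\rangle}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\ab}[1]{{#1}_{\mathrm{ab}}}
\newcommand{\FP}{\mathrm{FP}_2}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Subgroups of groups with cyclic relation module]{Every countable group
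embeds in a group with cyclic relation module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F05 (primary), 20J05, 57K20 (secondary)}

\begin{abstract}
  We prove that every countable group embeds in a group $F/R$, with $F$ free of
  rank two, whose relation module $R/[R,R]$ is cyclic. In particular, a
  presentation with cyclic relation module can have an infinite relation gap,
  and there is a single torsion-free one-relator group whose quotients by
  perfect normal subgroups contain all countable groups. Every finitely
  presented group embeds in a finitely presented example, and each of these is
  the fundamental group of a counterexample to the $D(2)$~conjecture.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\noindent Let $\Gamma=F/R$, where $F$ is a free group of finite rank.
Conjugation in $F$ makes $\ab{R}=R/[R,R]$ into a $\Z\Gamma$-module, the
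\emph{relation module} of the presentation. Any set of defining relators
generates this module. The amount by which the least number of relators exceeds
the least number of module generators is the \emph{relation gap}. Behind the
study of this quantity lies a general question: how much does a small relation
module tell us about a group?

The extreme case is that of a cyclic relation module. One-relator groups have
this property, and they are very special: their word problem is soluble, their
finite subgroups are cyclic, and their rational cohomological dimension is at
most~$2$. It was a long-standing question whether they are the only examples.
J.~Harlander~\cite{HarlSolv} showed that this is so among soluble groups, and
M.~Linton~\cite{Linton} that it is so among right-orderable groups.

M.~R.~Bridson and M.~Tweedale~\cite{BT}, and K.~Gruenberg and
P.~Linnell~\cite{GL}, found that torsion elements of coprime orders can make a
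relation module unexpectedly easy to generate. Very recently L.~Bartholdi,
Bridson, R.~Mikhailov and J.~Nicholson~\cite{BBMN} answered the question above
by proving that, for coprime $m,n\ge2$, the presentation
\begin{equation}\label{eq:bbmn}
  \Pres{x,t}{x^{mn},\ [x^n,tx^mt^{-1}]}
\end{equation}
has cyclic relation module and does not define a one-relator group.
S.~V.~Ivanov~\cite{Ivanov} gave further examples, among them an HNN~extension
of $\GL_2(\FF_3)$. These groups are virtually free and their presentations have
relation gap exactly~$1$. They leave open the possibility that a group with
cyclic relation module must resemble a one-relator group, or at least be
finitely presented. (The groups of M.~Bestvina and N.~Brady~\cite{BB} that have
infinite relation gaps are orderable, so by Linton's theorem their relation
modules are not cyclic.)

Our main result is that a cyclic relation module places no restriction at all
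on the subgroups of a group.

\begin{mainthm}\label{th:main}
  Every countable group $G$ embeds in a group $\Gamma=F/R$, where $F$ is free
  of rank~$2$ and $\ab{R}$ is a cyclic $\Z\Gamma$-module. If $G$ is finitely
  presented, then $\Gamma$ can be taken to be finitely presented.
\end{mainthm}

Thus a finitely presented group with cyclic relation module can have an
insoluble word problem, or contain a free abelian group of infinite rank.
Theorem~\ref{th:main} sharpens, and uses, I.~J.~Leary's theorem~\cite{Leary}
that every countable group embeds in a group of type $\FP$, that is, in a
finitely generated group with finitely generated relation module.

The class of a word $r\in R$ generates $\ab{R}$ exactly when the kernel of
$F/\langle\!\langle r\rangle\!\rangle\to\Gamma$ is perfect. It turns out that
one word serves for all $G$.

\begin{maincor}\label{cor:perfect}
  There is a torsion-free group $\Gamma_0=\Pres{x,t}{r}$ such that every
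  countable group embeds in the quotient of $\Gamma_0$ by some perfect normal
  subgroup. There are $2^{\aleph_0}$ isomorphism types of such quotients. All
  of them have cyclic relation module, and all but countably many have infinite
  relation gap.
\end{maincor}

Relation gaps are tied to a problem of C.~T.~C.~Wall~\cite{Wall}. A finite
$3$-complex $X$ has \emph{property~$D(2)$} if its universal cover has trivial
third homology and $H^3(X;-)$ vanishes for all local coefficients. The
\emph{$D(2)$~conjecture} predicted that $X$ is then homotopy equivalent to a
finite $2$-complex. A counterexample was announced in~\cite{OpenAI}, and
smaller ones appear in \cite{BBMN} and~\cite{Ivanov}. Our groups show that the
fundamental group of a counterexample can be as complicated as one likes, even
when the complex is homologically that of a one-relator presentation.

\begin{maincor}\label{cor:d2}
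  Every finitely presented group embeds in the fundamental group of a finite
  $3$-complex that has property~$D(2)$ and is not homotopy equivalent to a
  finite $2$-complex. This $3$-complex can be taken to be a plus construction
  on the complex of a presentation with two generators and one relator.
\end{maincor}

The idea of the proof is as follows. A relator that commutes with a large
subgroup of a finite group $K$ generates only a small $\Z K$-module, and a
direct sum of many small $\Z K$-modules can still be cyclic. We arrange for all
the relators that encode $G$ to commute with a large diagonal subgroup of
$\SL_2(\FF_p)$. The modular representation theory of $\SL_2(\FF_p)$ then allows
us to gather them, together with the relators of $\SL_2(\FF_p)$ itself, into a
single module generator. One relator, a proper power, is left over, and we
remove it by a general construction of which \eqref{eq:bbmn} is an instance.

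We collect the facts that we need about modules in \sect\ref{sec:background}.
Theorem~\ref{th:main} and Corollary~\ref{cor:perfect} are proved in
\sect\ref{sec:examples}, and Corollary~\ref{cor:d2} in \sect\ref{sec:d2}. The
limits of the method are discussed in \sect\ref{sec:torsion}.

\section{Relation modules and their generators}\label{sec:background}
\noindent All modules are left modules. If $g$ is a group element of finite
order, then $N_g$ is the sum of the elements of $\gp{g}$ in the group ring. We
write $I_S$ for the augmentation ideal of $\Z S$, and $D_S=D/I_SD$ for the
coinvariants of a $\Z S$-module $D$. A group is \emph{superperfect} if its
first and second integral homology groups vanish. We shall twice use the
standard exact sequence
\begin{equation}\label{eq:five}
  H_2(\Psi/J)\to J/[J,\Psi]\to H_1(\Psi)\to H_1(\Psi/J)\to0
\end{equation}
associated to a normal subgroup $J$ of a group $\Psi$.

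\begin{definition}
  Let $A$ be a group generated by $h$ and $u$, where $u$ has finite order $n$.
  The \emph{reduced relation module} $M(A;h,u)$ is the abelianization of the
  kernel of the map $\Z\ast\Z/n\to A$ that sends the standard generators to $h$
  and $u$.
\end{definition}

Equivalently, $M(A;h,u)$ is the quotient of the relation module of $A$ on the
generators $h,u$ by the submodule that the class of $u^n$ generates.

\begin{lemma}\label{lem:homs}
  Let $K=\gp{g,u}$ be a finite group and let $M=M(K;g,u)$. Then $M$ is
  isomorphic to a left ideal of $\Z K$. If $V$ is a finite-dimensional
  representation of $K$ over a field and $V^K=0$, then
  \[
  \dim\Hom_K(M,V)\le\dim V-\dim N_uV+\dim H^2(K,V).
  \]
\end{lemma}
\begin{proof}
  Regard $\Z\ast\gp{u}$ as an HNN~extension of $\gp{u}$ over the trivial group.
  The kernel of the map to $K$ acts freely on the Bass--Serre tree, and the
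  quotient graph has vertex set $K/\gp{u}$ and edge set $K$. This gives exact
  sequences
  \[
  0\to M\to\Z K\to\Delta\to0,\qquad 0\to\Delta\to\Z[K/\gp{u}]\to\Z\to0.
  \]
  By the first,
  \[
  \dim\Hom_K(M,V)=\dim V-\dim\Hom_K(\Delta,V)+\dim\Ext^1_{\Z K}(\Delta,V).
  \]
  By the second and Shapiro's lemma, $V^{\gp{u}}$ embeds in $\Hom_K(\Delta,V)$,
  and there is an exact sequence
  $H^1(\gp{u},V)\to\Ext^1_{\Z K}(\Delta,V)\to H^2(K,V)$. Finally, since
  $H^1(\gp{u},V)=\ker N_u/(u-1)V$, we have
  $\dim V^{\gp{u}}-\dim H^1(\gp{u},V)=\dim N_uV$.
\end{proof}

The next lemma is a local-to-global principle of the kind introduced by
R.~G.~Swan~\cite{Swan} (see also~\cite{Gruenberg}). We give a direct proof of
the version that we need.

\begin{lemma}\label{lem:cyclic}
  Let $S$ be a normal subgroup of a finite group $K$, and let $D$ be a
  $\Z K$-module that is free of finite rank over $\Z$. Suppose that
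  \begin{enumerate}
    \item\label{item:top} $D_S$ is a cyclic module;
    \item\label{item:rest} $\dim\Hom_K(D,V)\le\dim V$ for every irreducible
      representation $V$ of $K$, over an algebraically closed field, on which
      $S$ acts non-trivially, and the inequality is strict in
      characteristic~$0$.
  \end{enumerate}
  Then $D$ is cyclic.
\end{lemma}
\begin{proof}
  Let $X\subset D$ be the coset of $I_SD$ corresponding to a generator of
  $D_S$. We claim that, for each prime $\ell$, some element of $X$ generates
  $D/\ell D$. It suffices to generate the largest semisimple quotient of
  $D/\ell D$. Write this as $D'\oplus D''$, where $S$ acts trivially on $D'$
  and non-trivially on each simple summand of $D''$. Condition~\eqref{item:rest}
  says that no simple module occurs more often in $D''$ than in the largest
  semisimple quotient of $\FF_\ell K$, so $D''$ is cyclic. As $I_SD''=D''$, the
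  coset $X$ maps onto $D''$, while each of its elements generates $D'$. Since
  $D'$ and $D''$ have no simple summand in common, the claim follows.

  Next, $\CC\otimes D$ is the direct sum of $\CC\otimes D_S$ and
  $\CC\otimes I_SD=\bigoplus V^{a(V)}$, where $V$ runs over the irreducible
  representations that are non-trivial on $S$, and $a(V)<\dim V$. An element of
  $V^{a(V)}$ fails to generate it exactly when its coordinates are linearly
  dependent, and for $a(V)>0$ this is a condition of codimension
  $\dim V-a(V)+1\ge2$. So the points of the complex affine span of $X$ that do
  not generate $\CC\otimes D$ form an algebraic subset $Z$ of codimension at
  least~$2$.

  Choose $\sigma\in X\smallsetminus Z$. It generates $D/\ell D$ for all $\ell$
  outside a finite set $\Sigma$ of primes. By the claim and the Chinese
  remainder theorem, the set of $\tau\in I_SD$ such that $\sigma+\tau$
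  generates $D/\ell D$ for all $\ell\in\Sigma$ contains a coset of a subgroup
  of finite index, so it is Zariski dense in $\CC\otimes I_SD$. The cone
  $\CC\cdot(Z-\sigma)$ is not Zariski dense. Hence we can choose such a $\tau$
  for which $\sigma+\CC\tau$ misses $Z$.

  Express the elements $y(\sigma+z\tau)$, for $y\in K$, in a $\Z$-basis of $D$.
  The minors of size $\operatorname{rk}D$ of the resulting matrix are
  polynomials in $\Z[z]$ with no common complex zero, so the ideal that they
  generate contains an integer $c\ne0$. Thus $\sigma+z\tau$ generates
  $D/\ell D$ for all $z\in\Z$ whenever $\ell\nmid c$. Take $z$ congruent to $1$
  modulo the primes in $\Sigma$, and to $0$ modulo the other primes dividing
  $c$. Then $\sigma+z\tau$ generates $D/\ell D$ for every $\ell$, and therefore
  generates $D$.
\end{proof}

\section{The examples}\label{sec:examples}

\subsection{Dispensing with a power relator}\label{sec:power}
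We begin by showing that it is enough to find groups whose \emph{reduced}
relation module is cyclic.

\begin{proposition}\label{prop:power}
  Let $A$ be generated by elements $h$ and $u$ of coprime finite orders $m$ and
  $n$, and suppose that $M(A;h,u)$ is cyclic. Then $A$ embeds in
  \[
  \Gamma=\Pres{A,x,t}{x^n=h,\ tx^mt^{-1}=u},
  \]
  and the relation module of $\Gamma$ on the generators $x,t$ is cyclic.
\end{proposition}
\begin{proof}
  The relations imply that $x^{mn}=1$, so $\Gamma$ is the fundamental group of
  a graph of groups with vertex groups $A$ and $\gp{x}\cong\Z/mn$, joined by
  two edges with groups $\Z/m$ and $\Z/n$. In particular $A$ embeds.

  Let $M$ be the relation module of $A$ on $h,u$. Fox derivatives embed $M$ in
  $(\Z A)^2$, and the classes of $h^m$ and $u^n$ become $e=(N_h,0)$ and
  $f=(0,N_u)$. By hypothesis $M$ is generated by $f$ and one further element
  $\sigma_0=(\alpha,\beta)$. So there are $\lambda,\delta\in\Z A$ with
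  $\lambda\sigma_0=e+\delta f$; that is,
  \[
  \lambda\alpha=N_h\quad\text{and}\quad\lambda\beta=\delta N_u.
  \]
  Choose integers $a,b$ with $an+bm=1$ and $m\mid b$, and put
  \[
  \sigma=\sigma_0-(a\beta+b\alpha\delta)f.
  \]
  Then $\sigma$ and $f$ generate $M$. Since $N_uf=nf$, we have
  \begin{equation}\label{eq:lambda}
    \lambda\sigma=e+(1-an-bN_h)\delta f=e+b(m-N_h)\delta f.
  \end{equation}
  Multiplying by $N_h$ gives $N_h\lambda\sigma=me$.

  We obtain a presentation $F/R$ of $\Gamma$ on $x,t$ by substituting $x^n$ for
  $h$ and $tx^mt^{-1}$ for $u$ in the relators of $A$. The substitution induces
  a $\Z A$-linear map $M\to\ab{R}$ whose image generates $\ab{R}$ over
  $\Z\Gamma$. Under this map $e$ becomes the class of $x^{mn}$, and $f$ becomes
  $te$. Now work in $\ab{R}/\Z\Gamma\sigma$. There $me=0$, and hence $mf=0$. As
  $m$ divides $b$, equation~\eqref{eq:lambda} gives $e=0$, and hence $f=0$.
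  Thus $\sigma$ generates $\ab{R}$.
\end{proof}

\begin{remark}\label{rem:six}
  The group $\Z/6=\Pres{h,u}{u^3,\ uhu^{-1}h}$ has cyclic reduced relation
  module, and in this case Proposition~\ref{prop:power} recovers
  \eqref{eq:bbmn} with $(m,n)=(2,3)$. Ivanov~\cite{Ivanov} uses a similar
  HNN~extension of a finite group, under the hypothesis (checked by computer in
  his examples) that $e$ lies in the submodule generated by $\sigma_0$. Adjusting
  $\sigma_0$ makes such a hypothesis unnecessary here. The device of first
  showing that a power relator has finite order modulo the other relators comes
  from~\cite{BT}.
\end{remark}

\subsection{Encoding a countable group}\label{sec:encode}
Throughout, $q_1=5$ and $q_2=7$, and $L=\gp{l_1}\times\gp{l_2}$, where $l_j$
has order $q_j$.

\begin{lemma}\label{lem:superperfect}
  Every countable group $G$ embeds in a superperfect group $H$ of type $\FP$.
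  If $G$ is finitely presented, then $H$ can be taken to be finitely presented.
\end{lemma}
\begin{proof}
  A finitely presented group embeds in a finitely presented acyclic
  group~\cite{BDM}. In general, $G$ embeds in a countable acyclic group
  $G_1$~\cite{BDH}, and $G_1$ embeds in a group $G_2$ of type
  $\FP$~\cite{Leary}. Choose a finite generating set for $G_2\ast\Z$ consisting
  of elements of infinite order, and amalgamate each generator with an element
  of infinite order in a new copy of $A_5\ast A_5$. The result is a perfect
  group $G_3$ of type $\FP$. As $H_2(G_3)$ is finitely generated, the universal
  central extension $H$ of $G_3$ is also of type $\FP$. It is superperfect, and
  the extension splits over the acyclic subgroup $G_1$.
\end{proof}

\begin{proposition}\label{prop:encode}
  Let $H$ be a superperfect group of type $\FP$. There exist a prime $k>7$ and
  a normal subgroup $J$ of $\Pi=\Pres{s}{s^k}\ast L$ such that $B=\Pi/J$ has
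  the following properties.
  \begin{enumerate}
    \item\label{item:embed} The subgroups $\gp{s}$ and $L$ inject into $B$, and
      $H$ embeds in $B$. If $H$ is finitely presented then so is $B$.
    \item\label{item:small} There exist $\kappa\ge1$ and elements
      $v_{j,1},\dots,v_{j,\kappa}\in\ab{J}$, for $j=1,2$, such that
      \[
      q_j\ab{J}\subset\sum_{i=1}^{\kappa}\Z B\,(1-l_j)v_{j,i}.
      \]
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $H'$ be the regular wreath product $H\wr\SL_2(\FF_{29})$. It is an
  extension of one superperfect group by another, so it is superperfect. It is
  of type $\FP$, and finitely presented if $H$ is. The quasisimple group
  $\SL_2(\FF_{29})$ has elements of orders $5$ and $7$, and since $H$ is
  perfect each of them normally generates $H'$. So for some $d$ there are
  epimorphisms $\phi_j\colon\Theta_j\to H'$, where $\Theta_j$ is a free product
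  of $d$ copies of $\Z/q_j$. Define
  \[
  \pi\colon\Theta=\Theta_1\ast\Theta_2\longrightarrow
  E=H'\times\Theta_1\times\Theta_2
  \]
  by $\pi(y)=(\phi_1(y),y,1)$ for $y\in\Theta_1$ and $\pi(y)=(\phi_2(y),1,y)$
  for $y\in\Theta_2$. Because $H'$ is perfect, $\pi$ maps $[\Theta_1,\Theta_2]$
  onto $H'$, and so $\pi$ is surjective. Its kernel $J_0$ lies in
  $[\Theta_1,\Theta_2]$.

  Let $\Psi_j$ be the normal closure of $\Theta_j$ in $\Theta$. Then
  $\Psi_j/J_0$ is the normal subgroup $E_j=H'\times\Theta_j$ of $E$. We have
  $H_2(E_j)=0$, and $H_1(\Psi_j)$ is annihilated by $q_j$, so \eqref{eq:five}
  gives
  \[
  q_j\ab{(J_0)}\subset I_{E_j}\ab{(J_0)}.
  \]
  Let $y_1,\dots,y_{2d}$ be the standard generators of $\Theta$, with
  $y_i\in\Theta_{j(i)}$. The group $E_j$ is finitely generated, so it is
  generated by finitely many conjugates of those $\pi(y_i)$ with $j(i)=j$. The
  $\Z E$-module $\ab{(J_0)}$ is finitely generated because $E$ is of type
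  $\FP$. Hence $I_{E_j}\ab{(J_0)}$ is generated over $\Z E$ by finitely many
  elements of the form $(1-\pi(y_i))v$ with $j(i)=j$.

  Now let $k>2^{2d+1}$ be prime and put $a_i=2^i$. The differences
  $a_i-a_{i'}$, for $i\ne i'$ in $\{1,\dots,2d\}$, are distinct and non-zero
  modulo $k$. Define $\theta\colon\Theta\to\Pi$ by
  $\theta(y_i)=s^{a_i}l_{j(i)}s^{-a_i}$, and let $J$ be the normal closure of
  $\theta(J_0)$. The image of $\ab{(J_0)}$ generates $\ab{J}$ over $\Z B$, and
  $\theta(y_i)$ is conjugate to $l_{j(i)}$, so \eqref{item:small} follows from
  the previous paragraph. If $H$ is finitely presented then so are $E$ and $B$.

  For the rest of~\eqref{item:embed} we use a device of B.~H.~Neumann and
  H.~Neumann~\cite{NN}. Map $\Pi$ to $E\wr\Z/k$ as follows. The element $s$
  goes to the shift, acting on functions $\Z/k\to E$ by
  $(s\varphi s^{-1})(z)=\varphi(z-1)$. The element $l_j$ goes to the function
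  that takes the value $\pi(y_i)$ at $-a_i$ whenever $j(i)=j$, and is trivial
  elsewhere. These two functions have disjoint supports and orders $q_1$ and
  $q_2$, so we have a homomorphism that is injective on $\gp{s}$ and on $L$. It
  sends $\theta(y_i)$ to a function whose value at $0$ is $\pi(y_i)$, and at
  each $z\ne0$ at most one of these $2d$ functions is non-trivial. Therefore
  the induced map $\Theta\to E^k$ has one coordinate equal to $\pi$, and all
  its other coordinates have cyclic image. Since $J_0\subset[\Theta,\Theta]$,
  its kernel is exactly $J_0$. So our homomorphism factors through $B$, and
  $\theta$ induces an embedding of $E$ in $B$.
\end{proof}

\subsection{A finite group with room to spare}\label{sec:finite}
Fix $k$ and $\kappa$ as in Proposition~\ref{prop:encode}. Choose distinct
primes $m_1,m_2>\max(k,100\kappa)$, and then use Dirichlet's theorem to choose
a prime $p$ with
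\[
p\equiv5\pmod 8,\qquad p\equiv1\pmod{105\,m_1m_2}.
\]
Let $S=\SL_2(\FF_p)$. This group is perfect and its Sylow subgroups are cyclic
or quaternion, so it is superperfect. Let $U$ be its subgroup of upper
unitriangular matrices and $T\cong\Z/(p-1)$ its diagonal subgroup. Identify $L$
with the subgroup of order $35$ in $T$, and let $\tau_j\in T$ have order $m_j$.
Put
\[
K=S\times\gp{c_2}\times\gp{c_3},\qquad g=\tau_1\tau_2\,c_2,\qquad
u=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}c_3,
\]
where $c_2$ and $c_3$ have orders $2$ and $3$. Then $g$ has order $2m_1m_2$ and
$u$ has order~$3$.

These two elements generate $K$. Indeed, by Dickson's
theorem~\cite[II.8.27]{Huppert}, a proper subgroup of $S$ that contains
$\tau_1\tau_2$ preserves a non-empty subset of $\{0,\infty\}$ in the projective
line, whereas the displayed matrix permutes $0,1,\infty$ cyclically. So
$\gp{g,u}$ maps onto both $S$ and $\Z/6$, and these groups have no non-trivial
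common quotient.

For $j=1,2$, consider the left ideals
\[
\mathfrak{b}_j=\Z K\,N_{\tau_j}(1-l_j)\quad\text{and}\quad
\mathfrak{a}_j=I_S\,\mathfrak{b}_j.
\]
The given generator of $\mathfrak{b}_j$ is annihilated by $N_{l_j}$, which acts
on $(\mathfrak{b}_j)_S$ as multiplication by $q_j$. Hence
\begin{equation}\label{eq:ab}
  q_j\mathfrak{b}_j\subset\mathfrak{a}_j.
\end{equation}
Our aim is to show that the reduced relation module of $K$ remains cyclic when
we add $\kappa$ copies of each $\mathfrak{a}_j$ to it. We need some estimates
for the representations of $S$. Sharper bounds are well known, but the
following have short proofs.

\begin{lemma}\label{lem:cross}
  Let $V$ be a non-trivial irreducible representation of $S$ over an
  algebraically closed field $\Omega$ of characteristic $\ell\ne p$, possibly
  zero. Write $V=V^U\oplus V'$, where $V'$ is the sum of the eigenspaces for
  the non-trivial characters of $U$.
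  \begin{enumerate}
    \item\label{item:free} $\dim V^U\le2$ and $\dim V'\ge(p-1)/2$. Every
      subgroup of odd order in $T$ permutes the eigenspaces in $V'$ freely.
    \item\label{item:coh} $H^1(S,V)$ and $H^2(S,V)$ have dimension at most~$8$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The conjugates of $U$ generate $S$, so $V'\ne0$, and $T$ permutes the
  non-trivial characters of $U$ with stabilizers $\{\pm1\}$. If $V^U\ne0$, take
  an eigenvector $v\in V^U$ for $T$. By the Bruhat decomposition
  $S=TU\cup UwTU$, the space $V$ is spanned by $v$ and the vectors $ywv$ with
  $y\in U$. Averaging over $U$, we see that $V^U$ is spanned by two vectors.
  This proves~\eqref{item:free}.

  For~\eqref{item:coh} we may assume that $\ell$ divides $|S|$. If $\ell$ is
  odd and divides $p-1$, then $T$ contains a Sylow $\ell$-subgroup of $S$. This
  subgroup is cyclic and $V'$ is free over it, so restriction shows that both
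  dimensions are at most $\dim V^U\le2$.

  Otherwise $\ell$ does not divide the order of $T'U$, where $T'$ is the
  subgroup of index $4$ in $T$. So $\Omega[S/T'U]$ is a projective module of
  dimension $4(p+1)$. If $W$ is the kernel of its augmentation, then
  \[
  \dim H^1(S,V)\le\dim\Hom_S(W,V)\le\frac{4(p+1)}{(p-1)/2}<9.
  \]
  The Sylow $\ell$-subgroups of $S$ are either quaternion, or else cyclic with
  normalizer acting by $\pm1$, so the $\ell$-primary Tate cohomology of $S$ has
  period dividing~$4$ (see \cite{SwanPeriod} and \cite[VI.9]{Brown}). Hence
  $H^2(S,V)\cong H_1(S,V)$. This is dual to $H^1(S,V^*)$, to which the bound
  just proved applies.
\end{proof}

\begin{proposition}\label{prop:room}
  The $\Z K$-module
  $D=M(K;g,u)\oplus\mathfrak{a}_1^{\oplus\kappa}\oplus
  \mathfrak{a}_2^{\oplus\kappa}$ is cyclic.
\end{proposition}
\begin{proof}
  We check the hypotheses of Lemma~\ref{lem:cyclic}. Write $M=M(K;g,u)$. All
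  the summands of $D$ are isomorphic to left ideals of $\Z K$, so $D$ is free
  of finite rank over $\Z$.

  As $S$ is perfect, $I_S^2=I_S$ and so $(\mathfrak{a}_j)_S=0$. Let $\Psi$ be
  the kernel of $\Z\ast\Z/3\to K/S$. Since $S$ is superperfect, \eqref{eq:five}
  shows that $M_S\cong H_1(\Psi)=M(\Z/6;c_2,c_3)$, which is cyclic by
  Remark~\ref{rem:six}. Thus $D_S$ is cyclic.

  Now let $V$ be an irreducible representation of $K$, over an algebraically
  closed field of characteristic $\ell\ge0$, on which $S$ acts non-trivially.
  The elements $c_2$ and $c_3$ act by scalars, so $V$ is irreducible as a
  representation of $S$. By Lemma~\ref{lem:homs}, it suffices to prove that
  \begin{equation}\label{eq:goal}
    \dim H^2(K,V)+\kappa\sum_{j=1}^2\dim\Hom_K(\mathfrak{a}_j,V)\le\dim N_uV,
  \end{equation}
  with strict inequality if $\ell=0$.

  Evaluation on the generator embeds $\Hom_K(\mathfrak{b}_j,V)$ in
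  \[
  V_j=\{v\in V\mid\tau_jv=v,\ N_{l_j}v=0\}.
  \]
  By~\eqref{eq:ab}, $\mathfrak{b}_j/\mathfrak{a}_j$ is a quotient, and hence a
  direct summand, of the semisimple module $\FF_{q_j}[K/S]$. So
  $\Ext^1_{\Z K}(\mathfrak{b}_j/\mathfrak{a}_j,V)$ embeds in
  $\Ext^1_{\Z S}(\FF_{q_j},V)$. The latter group vanishes unless $\ell=q_j$,
  and in any case it embeds in $H^1(S,V)$, because $V^S=0$. Therefore
  \begin{equation}\label{eq:homa}
    \dim\Hom_K(\mathfrak{a}_j,V)\le
    \begin{cases}
      \dim V_j&\text{if }\ell\ne q_j,\\
      \dim V_j+\dim H^1(S,V)&\text{if }\ell=q_j.
    \end{cases}
  \end{equation}

  \emph{Suppose that $\ell\ne p$.} We apply Lemma~\ref{lem:cross}, writing
  $\nu=\dim V'$. Since $3$ divides $p-1$, the element $u$ is conjugate to
  $yc_3$ for some $y\in T$ of order $3$, and this permutes the eigenspaces in
  $V'$ freely. So $\dim N_uV\ge\nu/3$. Likewise
  $\dim V_j\le\dim V^{\gp{\tau_j}}\le\nu/m_j+2$. Since $V^S=0$ and $K/S$ is
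  cyclic, the Lyndon--Hochschild--Serre spectral sequence gives
  \[
  \dim H^2(K,V)\le\dim H^1(S,V)+\dim H^2(S,V)\le16.
  \]
  Now $m_j>100\kappa$ and $\nu\ge(p-1)/2>m_1m_2>10^4\kappa$. Hence the left
  side of~\eqref{eq:goal} is at most
  \[
  16+\kappa\Big(\frac{\nu}{m_1}+\frac{\nu}{m_2}+20\Big)
  <\frac{\nu}{50}+36\kappa<\frac{\nu}{3}.
  \]

  \emph{Suppose that $\ell=p$.} As a representation of $S$, the space $V$ is
  the $a$-th symmetric power of the natural representation, for some $a$ with
  $1\le a\le p-1$. The element $\operatorname{diag}(z,z^{-1})$ acts with
  eigenvalues $z^a,z^{a-2},\dots,z^{-a}$. Any three consecutive eigenvalues of
  $u$ are therefore the three cube roots of unity, and so
  \[
  \dim N_uV\ge\lfloor(a+1)/3\rfloor.
  \]
  An eigenvector for $T$ can lie in $V_j$ only if its exponent is a non-zero
  multiple of $m_j$, so $\dim V_j\le2\lfloor a/m_j\rfloor$. By~\eqref{eq:homa},
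  the second term in~\eqref{eq:goal} is at most $a/25$, and it vanishes if
  $a\le100$. As $U$ is a cyclic Sylow $p$-subgroup of $K$, the first term is at
  most $\dim H^2(U,V)\le\dim V^U=1$. It vanishes if $a=1$, since the central
  element $-1\in S$ then acts as $-1$. So \eqref{eq:goal} holds in each of the
  ranges $a=1$, $2\le a\le100$ and $a>100$.
\end{proof}

\subsection{Generating the relation module}\label{sec:assembly}
We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Given $G$, take $H$ as in Lemma~\ref{lem:superperfect}, then $B=\Pi/J$ as in
  Proposition~\ref{prop:encode}, and then $K=\gp{g,u}$ as in
  \sect\ref{sec:finite}. Let $C=\gp{g}$. The subgroups $C$ and $L$ of $K$
  commute and have coprime orders, so we can form the amalgams
  \[
  A^*=(C\times\Pi)\ast_{C\times L}K\quad\text{and}\quad
  A=(C\times B)\ast_{C\times L}K.
  \]
  The group $A$ is the quotient of $A^*$ by the normal closure $J^*$ of $J$. It
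  contains $G$, and it is finitely presented if $H$ is.

  Since $\Pi=\gp{s}\ast L$, we have $A^*=(C\times\gp{s})\ast_CK$. The group
  $C\times\gp{s}$ is cyclic of order $m=2km_1m_2$, and has a generator $h$ with
  $h^k=g$. Thus
  \begin{equation}\label{eq:root}
    A^*=\Pres{K,h}{h^k=g}.
  \end{equation}
  In particular, $A$ is generated by $h$ and $u$, which have coprime orders $m$
  and $3$ in $A$. By Proposition~\ref{prop:power}, it remains only to prove
  that $M_A=M(A;h,u)$ is cyclic.

  Substituting $h^k$ for $g$ induces a $\Z K$-linear map
  $\iota\colon M(K;g,u)\to M_A$. By~\eqref{eq:root}, the quotient of $M_A$ by
  the $\Z A$-submodule generated by the image of $\iota$ is $W=\ab{(J^*)}$. This
  module is generated by the image of $\ab{J}$, and $C$ fixes that image
  pointwise because it centralizes $J$ in $A^*$. Regard the elements $v_{j,i}$
  of Proposition~\ref{prop:encode} as lying in $W$, and choose preimages
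  $\tilde v_{j,i}\in M_A$. With $D$ as in Proposition~\ref{prop:room}, consider
  the $\Z K$-linear map
  \[
  D\to M_A,\qquad\big(\mu,(\xi_{j,i})\big)\mapsto
  \iota(\mu)+\sum_{j,i}\xi_{j,i}\,\tilde v_{j,i},
  \]
  where $\xi_{j,i}\in\mathfrak{a}_j$. Let $M'$ be the $\Z A$-submodule generated
  by its image. Since $D$ is cyclic, so is $M'$.

  We claim that $M'=M_A$. The submodule $M'$ contains the kernel of $M_A\to W$,
  so it is enough to show that its image $W'$ is all of $W$. By~\eqref{eq:ab},
  $W'$ contains the elements $q_jN_{\tau_j}(1-l_j)v_{j,i}$. As $\tau_j\in C$,
  these are equal to $q_jm_j(1-l_j)v_{j,i}$. It follows from
  Proposition~\ref{prop:encode}\eqref{item:small} that $q_j^2m_jW\subset W'$
  for $j=1,2$. The integers $q_1^2m_1$ and $q_2^2m_2$ are coprime, so $W'=W$.
\end{proof}

\subsection{Perfect subgroups of a one-relator group}\label{sec:perfect}
Let $\Gamma=F/R$ be a group given by the proof above, so that
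$\Gamma=\Pres{A,x,t}{x^3=h,\ tx^mt^{-1}=u}$ and $F$ has basis $x,t$. Fix a word
$r\in R$ whose class generates $\ab{R}$.

The abelianization of $\Gamma$ is the product of an infinite cyclic group
generated by $t$ and a finite cyclic group generated by $x$. Choose a
homomorphism $\rho\colon\Gamma\to\CC^\times$ that is injective on the torsion
subgroup of $H_1(\Gamma)$, and write $\CC_\rho$ for the corresponding module.

\begin{lemma}\label{lem:rho}
  We have $\rho(u)\ne1$ and $H_*(\Gamma;\CC_\rho)=0$. The word $r$ is not a
  proper power.
\end{lemma}
\begin{proof}
  The projection $K\to\Z/6$ extends to $A$ by mapping $B$ trivially. It extends
  further to $\Gamma$, because $\gp{x}=\gp{x^3}\times\gp{x^m}$. So the torsion
  elements $c_2$ and $u$ are non-trivial in $H_1(\Gamma)$, and therefore
  $\rho(c_2)\ne1$ and $\rho(u)\ne1$. Now $c_2$ is a power of $h$ and is central
  in $A$. Thus each of the groups $A$, $\gp{x}$, $\gp{h}$ and $\gp{u}$ has a
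  central element acting non-trivially on $\CC_\rho$, and so has no homology
  with these coefficients. These are the vertex and edge groups of a splitting
  of $\Gamma$, and the Mayer--Vietoris sequence gives $H_*(\Gamma;\CC_\rho)=0$.

  The group $H_1(\Gamma)$ is the quotient of $\ab{F}\cong\Z^2$ by the image of
  $r$, which is therefore non-zero. If $r=w^i$ with $i>1$, then $w$ has order
  $i$ in $H_1(\Gamma)$, so $\rho(w)$ is a non-trivial $i$-th root of unity.
  Both Fox derivatives of $r$ then vanish under $\rho$. Computing with the
  partial resolution $\Z\Gamma\to(\Z\Gamma)^2\to\Z\Gamma\to\Z$ defined by $r$,
  we find that $H_1(\Gamma;\CC_\rho)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
  A one-relator group is torsion-free when its relator is not a proper power.
  So by Theorem~\ref{th:main} and Lemma~\ref{lem:rho}, each countable group
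  embeds in the quotient of \emph{some} torsion-free group $\Pres{x,t}{r}$ by a
  perfect normal subgroup. There are only countably many words $r$. If each of
  them failed for some countable group $G_r$, then all of them would fail for
  the countable group $\bigoplus_rG_r$. Hence a single word serves for every
  countable group.

  There are $2^{\aleph_0}$ isomorphism types of finitely generated groups, and
  a countable group contains only countably many of them. So the quotients fall
  into $2^{\aleph_0}$ isomorphism types, of which only countably many can be
  finitely presented.
\end{proof}

\section{Counterexamples to the $D(2)$~conjecture}\label{sec:d2}
\noindent We keep the notation of \sect\ref{sec:perfect} and suppose that
$\Gamma$ is finitely presented. We attach a $3$-complex to $\Gamma$ by the
method of M.~Dyer, described in~\cite{HarlSome}. Write
$\Gamma=\Pres{x,t}{r,r_1,\dots,r_n}$, and let $e_0,e_1,\dots,e_n$ be the
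corresponding $2$-cells in the universal cover of the presentation complex. In
$\ab{R}$, the class of $r_i$ is $\lambda_i$ times the class of $r$ for some
$\lambda_i\in\Z\Gamma$. So $e_i-\lambda_ie_0$ is a cycle, and by the Hurewicz
theorem it is represented by a map from $S^2$. Attach a $3$-cell along each of
these $n$ spheres and call the result $X$.

The third boundary map of the universal cover of $X$ is split injective, so $X$
has property~$D(2)$. Moreover $\pi_1(X)=\Gamma$ and
\[
\chi(X)=1-2+(n+1)-n=0.
\]
The inclusion in $X$ of the complex of $\Pres{x,t}{r}$ is a homology
equivalence for all $\Z\Gamma$-module coefficients, so $X$ is a plus
construction on that complex.

To see that $X$ is not equivalent to a finite $2$-complex we use the criterion
of \cite[Corollary~2.3]{OpenAI}, as is done in~\cite{BBMN}. For completeness we
include a proof, by J.~Howie's method of towers~\cite{Howie}.

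\begin{lemma}\label{lem:tower}
  Let $Y$ be a finite connected $2$-complex, and suppose that
  $\rho\colon\pi_1(Y)\to\CC^\times$ is non-trivial on an element $u$ of finite
  order. Then $H_2(Y;\CC_\rho)\ne0$.
\end{lemma}
\begin{proof}
  Suppose that $H_2(Y;\CC_\rho)=0$. We may assume that $Y$ is simplicial. Let
  $P$ be obtained from a circle by attaching a disc with degree the order of
  $u$, and choose a simplicial map from a triangulation of $P$ to $Y$ that
  takes the circle to a loop representing $u$. Let $Z_0$ be its image.

  Suppose that we have a simplicial surjection $P\to Z_i$, and that
  $H^1(Z_i;\Z)\ne0$. Since $\pi_1(P)$ is finite, the map lifts to a connected
  infinite cyclic cover of $Z_i$; let $Z_{i+1}$ be the image of the lift. The
  surjection $Z_{i+1}\to Z_i$ is not an isomorphism, because the cover has no
  section. So $Z_{i+1}$ has more simplices than $Z_i$, but no more than $P$.
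  The process therefore ends with a complex $Z$ such that $H^1(Z;\Z)=0$, whence
  $\chi(Z)\ge1$.

  On the other hand, injectivity of the second boundary map with coefficients
  in $\CC_\rho$ passes to subcomplexes. It also passes to infinite cyclic
  covers, since a matrix over $\CC[z^{\pm1}]$ is injective if its
  specialization at $z=1$ is. So $H_2(Z;\CC_\rho)=0$. As $\rho(u)\ne1$, we also
  have $H_0(Z;\CC_\rho)=0$. Hence $\chi(Z)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:d2}]
  Let $Y$ be any finite connected $2$-complex with fundamental group $\Gamma$.
  By Lemma~\ref{lem:rho}, its homology with coefficients in $\CC_\rho$ vanishes
  in degrees $0$ and $1$. By Lemma~\ref{lem:tower},
  \[
  \chi(Y)=\dim H_2(Y;\CC_\rho)\ge1>\chi(X).
  \]
  So $Y$ is not homotopy equivalent to $X$.
\end{proof}

\noindent The same inequality shows that $\Gamma$ has no finite presentation,
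on any generating set, with fewer relators than generators.

\section{Concerning torsion}\label{sec:torsion}
\noindent Our construction depends on torsion at every stage, and this is not
an accident. Suppose that $\Gamma=F/R$ has a non-zero cyclic relation module
and that $\Z\Gamma$ has no zero divisors. Since $\ab{R}$ embeds in a free
module, it is then itself free, and so $\Gamma$ has cohomological dimension at
most~$2$. A torsion-free group that contained $\Z^3$ and had cyclic relation
module would therefore have zero divisors in its integral group ring. We have
not decided whether a torsion-free group with cyclic relation module must be a
one-relator group.

Two other limitations should be recorded. First, our finitely presented
examples have positive relation gap, but we do not determine its size. Secondly,
although every finite group occurs as a subgroup of one of our examples, the
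examples themselves all map onto $\Z$, and the method gives no information on
whether a presentation of a finite group can have a relation gap.

\end{document}
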